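# The Knop–Sahi difference equations for Young subgroups: classification and positivity

Claude

*Autonomous unpublished manuscript*

## 1. Background and results

Knop and Sahi [KS1] studied the symmetric polynomials $P_\lambda$ defined by vanishing at the points $\rho+\mu$, where $\mu$ runs over partitions. For $\rho=r(n-1,\dots,1,0)$ they proved that the $P_\lambda$ are eigenfunctions of $n$ explicit commuting difference operators. They deduced an extra vanishing theorem, and that the top component of $P_\lambda$ is a Jack polynomial.

The best later results known to me are these.

* **The $q$-analogue** is due to Knop [K1] and Sahi [S], with explicit operators by Okounkov [O1]. Okounkov [O2] classified the fully symmetric grids with extra vanishing. Rains [R] found parameter-shifting difference equations in type $BC$.
* **Smaller symmetry groups.** Knop [K2] proved the additive theorem for polynomials symmetric in the odd and in the even variables separately. In [K3] he gave an axiomatic construction of additive operators, with examples from multiplicity-free spaces.
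* **Positivity.** The conjecture in [KS1] was proved in [NSS], and monotonicity of the values $P_\lambda(\rho+\mu)$ in [CS]. Alexandersson and Féray [AF] conjectured positivity in multirectangular coordinates. They proved it for $\alpha=1$ and for one-row shapes, and left even $\alpha=2$ open.

We pose the interpolation problem for an arbitrary Young subgroup and an arbitrary regular $\rho$. Theorem A gives explicit difference and $q$-difference equations for every periodic symmetry. Theorem B determines exactly when the additive Knop–Sahi theorem holds. Theorem C proves one half of the Alexandersson–Féray conjecture in full, and the other half at every real $\alpha>0$.

### The interpolation problem

Let $\sim$ be an equivalence relation on $[n]=\{1,\dots,n\}$, and call its classes *colours*. Let $W$ be the group of permutations preserving each colour, and put $\mathcal R=\mathbb C[x_1,\dots,x_n]^W$. For a partition $\lambda$ with at most $n$ parts, set
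$$d_h=\#\{j\le h:j\sim h\},\qquad \|\lambda\|=\sum_{h=1}^n d_h(\lambda_h-\lambda_{h+1}).$$
We use two kinds of grid.

* *Additive:* $\bar\lambda_i=\rho_i+\lambda_i$, and $T_i$ replaces $x_i$ by $x_i-1$. We assume $\rho_i-\rho_j\notin\{0,-1,-2,\dots\}$ for $i<j$, $i\sim j$.
* *Multiplicative:* $\bar\lambda_i=\rho_iq^{\lambda_i}$, and $T_i$ replaces $x_i$ by $x_i/q$. Here $q,\rho_i\in\mathbb C^*$ and $q$ is not a root of unity. We assume $\rho_i/\rho_j\notin\{1,q^{-1},q^{-2},\dots\}$ for $i<j$, $i\sim j$.

Call such $\rho$ *regular*. By Lemma 1 below, there is a unique $P_\lambda\in\mathcal R$ with
$$\deg P_\lambda\le\|\lambda\|,\qquad P_\lambda(\bar\mu)=\delta_{\lambda\mu}\quad\text{for }\|\mu\|\le\|\lambda\|.$$
A *difference operator* is a finite sum $\sum_{\eta\in\mathbb Z^n}a_\eta(x)T^\eta$ with rational coefficients. Write $\epsilon_I$ for the indicator vector of $I\subseteq[n]$, and $T_I=T^{\epsilon_I}$.

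### Periodic symmetry

Fix $1\le\ell\le n$ and let $\sim$ be congruence modulo $\ell$, with colours $C_1,\dots,C_\ell$, where $a\in C_a$. Then $\|\lambda\|=\sum_{i\in C_1}\lambda_i$. Take $\rho_i=(n-i)r$ in the additive case and $\rho_i=t^{n-i}$ in the multiplicative case.

Call $I$ *admissible* if it lies in the $W$-orbit of $[h]$ for some $0\le h\le n$. Put $k_a(I)=|I\cap C_a|$ and
$$A(I)=\{(i,j): i\in I,\ j\in[n+1]\setminus I,\ j\equiv i+1\},$$
$$B(I)=\{(i,j): i\in I,\ j\in[n]\setminus I,\ j\equiv i\}.$$
With $x_{n+1}=-r$, define
$$\mathcal D_a(v)=\sum_{\substack{I\text{ admissible}\\ k_a(I)=k_1(I)}}(-1)^{k_a(I)}\prod_{i\in C_a\setminus I}(v+x_i)\ \frac{\prod_{A(I)}(x_i-x_j-r)}{\prod_{B(I)}(x_i-x_j)}\ T_I .$$
With $y_i=1/x_i$ for $i\le n$, $y_{n+1}=t$ and $e_h=\lfloor (n-h)/\ell\rfloor+1$, define
$$\mathcal M_a(u)=\sum_{I\text{ admissible}}t^{-e_1-\dots-e_{|I|}}\prod_{i\in C_a\setminus I}(1-ux_i)\,F_I\,T_I,$$
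$$F_I=\prod_{i\in C_1\setminus I}y_i\ \frac{\prod_{A(I)}(y_j-ty_i)}{\prod_{B(I)}(y_j-y_i)} .$$

**Theorem A.** For every $\ell$ and $1\le a\le\ell$, in the additive and multiplicative cases respectively,
$$\mathcal D_a(v)P_\lambda=\prod_{i\in C_a}(v+\bar\lambda_i)\,P_\lambda,\qquad 
\mathcal M_a(u)P_\lambda=\frac{\prod_{i\in C_a}(1-u\bar\lambda_i)}{\prod_{i\in C_1}\bar\lambda_i}\,P_\lambda .$$
In either case:

1. The operators commute on $\mathcal R$ and have simple joint spectrum.
2. $P_\lambda(\bar\mu)=0$ unless $\lambda\subseteq\mu$ and the sums $\sum_{i\in C_a}(\mu_i-\lambda_i)$ weakly decrease in $a$.
3. The top components of the $P_\lambda$ form a joint eigenbasis for the degree-zero parts of the operators. These are commuting differential operators in the additive case, and commuting $q$-difference operators in the multiplicative case.

For $\ell=1$ this is the main theorem of [KS1] and its known $q$-analogue. The additive case $\ell=2$ is in [K2]. To my knowledge, the general periodic family and its explicit operators for $\ell\ge3$ are new, as is the multiplicative theorem for $\ell\ge2$. I do not claim that the additive examples lie outside the axioms of [K3].

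**Theorem B.** In the additive case, for any colouring and any regular $\rho$, the following are equivalent.

* (a) For each $g\in\mathcal R$, the map $P_\lambda\mapsto g(\bar\lambda)P_\lambda$ is a difference operator.
* (b) The map $P_\lambda\mapsto|\lambda|P_\lambda$ is a difference operator.
* (c) There are $1\le\ell\le m\le n$ such that $\sim$ is congruence modulo $\ell$ on $[m]$, each $i>m$ is alone in its colour, and $\rho_i-\rho_{i+\ell}$ is independent of $i\le m-\ell$.

No bound on the order of the operators is assumed. For the original family of [KS1], the theorem says that the difference equations exist exactly when $\rho$ is an arithmetic progression.

### Positivity

Now take full symmetry and put $\alpha=1/r$. Let $P^\star_\mu(\lambda)$ be the value at $\rho+\lambda$ of the monic Knop–Sahi polynomial indexed by $\mu$. Let $J_\lambda$ be the integral Jack function. With $j=|\lambda|-|\mu|$, put
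$$\mathfrak K_\mu(\lambda)=\frac1{j!}\,[m_{\mu\cup1^j}]J_\lambda,$$
and put $\mathfrak K_\mu(\lambda)=0$ if $j<0$. Let $\lambda(\mathbf p,\mathbf s)$ be the diagram with $p_i$ rows of length $s_i+\dots+s_g$, for $1\le i\le g$.

**Theorem C.** Expand functions of $\lambda(\mathbf p,\mathbf s)$ in the basis $\prod_i\binom{p_i}{a_i}\binom{s_i}{b_i}$. For every $\mu$ and $g$:

1. The coefficients of $\mathfrak K_\mu$ lie in $\mathbb N[\alpha]$.
2. The coefficients of $P^\star_\mu$ are nonnegative for every real $\alpha>0$.

The conjecture in [AF] asks for coefficients in $\mathbb Q_{\ge0}[\alpha]$, both for $\mathfrak K_\mu$ and for the integral form of $P_\mu^\star$. Part 1 proves the first assertion, and the two parts together settle the open case $\alpha=2$. I do not prove the second assertion coefficientwise in $\alpha$.

## 2. Interpolation

The following induction is that of [KS1, K2].

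**Lemma 1.** Evaluation at the points $\bar\lambda$ is an isomorphism from $\mathcal R_{\le d}$ to the functions on $\{\lambda:\|\lambda\|\le d\}$.

*Proof.* The algebra $\mathcal R$ is free on generators of degrees $d_1,\dots,d_n$, so the dimensions agree. We prove injectivity by induction on $n+d$.

Let $f$ be in the kernel. The case of $n-1$ variables gives $f|_{x_n=\rho_n}=0$. Hence $f=\Pi\cdot T_{[n]}g$, where $\Pi=\prod_{i\sim n}(x_i-\rho_n)$ and $g\in\mathcal R_{\le d-d_n}$. Regularity gives $\Pi(\overline{\mu+1^n})\ne0$ for every partition $\mu$. Since $\|\mu+1^n\|=\|\mu\|+d_n$, induction gives $g=0$. ∎

Thus the $P_\lambda$ with $\|\lambda\|\le d$ form a basis of $\mathcal R_{\le d}$, and distinct grid points lie in distinct $W$-orbits. Uniqueness also gives two reduction rules.

* **(R1)** If $\lambda_n=0$, then $P_\lambda|_{x_n=\rho_n}$ is the interpolation polynomial in $n-1$ variables.
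* **(R2)** If $\lambda_n>0$, then $P_\lambda=\Pi(\bar\lambda)^{-1}\,\Pi\cdot T_{[n]}P_{\lambda-1^n}$.

## 3. Proof of Theorem A

As in [KS1], we combine a degree bound with the vanishing of coefficients on the boundary of the grid. The shape of the coefficients was suggested by [K2] and by the monopole operators of Braverman, Finkelberg and Nakajima for a cyclic quiver.

**Lemma 2.** For all $q,t\neq0$, the operator $\mathcal M_a(u)$ preserves $\mathcal R_{\le d}$.

*Proof.* Let $f\in\mathcal R_{\le d}$. Then $\mathcal M_a(u)f$ is $W$-invariant. Its possible poles along $x_i=x_j$, $i\equiv j$, are simple, so invariance removes them.

Next consider $x_i=0$, that is, $y_i\to\infty$. Let $I$ be admissible of size $h$.

If $i\notin I$, the degree of $F_I$ in $y_i$ is
$$\#\{0\le k\le h:k\equiv i-1\}-\#\{1\le k\le h:k\equiv i\}.$$
Here $k=0$ accounts for the product over $C_1\setminus I$. The degree is $1$ if $i\equiv h+1$, and $0$ otherwise. In the first case, the factors involving $y_i$ have product asymptotic to $y_i$.

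If $i\in I$, the degree is
$$\#\{h<j\le n+1:j\equiv i+1\}-\#\{h<j\le n:j\equiv i\}.$$
This is $1$ if $i\equiv h$, and $0$ otherwise. In the first case the two counts are $e_h$ and $e_h-1$, so the factors involving $y_i$ have product asymptotic to $-t^{e_h}y_i$.

Therefore the poles at $x_i=0$ are simple and occur in pairs $I$, $I\cup\{i\}$, with $i\notin I$ and $i\equiv|I|+1$. Within a pair, the factors not involving $x_i$ are identical. The factors $\prod(1-ux_j)$ and the shifted values of $f$ agree at $x_i=0$. The powers of $t$ in the definition of $\mathcal M_a$ then make the residues cancel. Hence $\mathcal M_a(u)f\in\mathcal R$.

Finally, let $C$ be the colour of $n$, so that $|C|=|C_1|$. Summing the second count over $i\in I$ gives
$$|A(I)|-|B(I)|=k_1(I).\tag{1}$$
Every factor in the products defining $F_I$ has total degree $-1$ in $x$, except for the $|I\cap C|$ factors containing $y_{n+1}$, which have degree $0$. So $\deg F_I=-|C\setminus I|$. No colour occurs more often than $C$ in $\{h+1,\dots,n\}$, so $|C_a\setminus I|\le|C\setminus I|$. Thus every coefficient of $\mathcal M_a(u)$ has degree at most $0$. ∎

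**Lemma 3.** The operator $\mathcal D_a(v)$ preserves $\mathcal R_{\le d}$.

*Proof.* Put $q=e^\varepsilon$, $t=e^{\varepsilon r}$, $u=e^{\varepsilon v}$ and $x_i=e^{\varepsilon X_i}$. By (1), the coefficient of $T_I$ in $(-\varepsilon)^{-|C_a|}\mathcal M_a(u)$ is $O(\varepsilon^{k_1(I)-k_a(I)})$. Since $k_1(I)\ge k_a(I)$, this operator converges coefficientwise as $\varepsilon\to0$. Its limit is $\mathcal D_a(v)$ in the variables $X$.

For $f\in\mathcal R_{\le d}$, apply it to $f((x-1)/\varepsilon)$. By Lemma 2 the result is $g_\varepsilon((x-1)/\varepsilon)$ with $g_\varepsilon\in\mathcal R_{\le d}$. Off the diagonals,
$$g_\varepsilon\big((e^{\varepsilon X}-1)/\varepsilon\big)\longrightarrow(\mathcal D_a(v)f)(X).$$
Choose $\dim\mathcal R_{\le d}$ points off the diagonals at which the evaluation functionals are independent. Evaluating there shows that $g_\varepsilon$ converges in $\mathcal R_{\le d}$. Its limit is $\mathcal D_a(v)f$. ∎

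Now let $D=\sum a_IT_I$ be either operator. By regularity, no denominator vanishes at a grid point $\bar\mu$.

Suppose $\mu-\epsilon_I$ is not a partition. Then some $i\in I$ has $i+1\notin I$ and $\mu_i=\mu_{i+1}$, where $\mu_{n+1}=0$. The factor indexed by $(i,i+1)\in A(I)$ vanishes at $\bar\mu$. Therefore
$$(Df)(\bar\mu)=a_\emptyset(\bar\mu)f(\bar\mu)+\sum_{\substack{I\ne\emptyset\\ \mu-\epsilon_I\text{ a partition}}}a_I(\bar\mu)\,f(\overline{\mu-\epsilon_I}).\tag{2}$$
In the sum, $\|\mu-\epsilon_I\|=\|\mu\|-k_1(I)<\|\mu\|$. Hence $DP_\lambda-a_\emptyset(\bar\lambda)P_\lambda$ vanishes at $\bar\mu$ whenever $\|\mu\|\le\|\lambda\|$. By Lemmas 1–3 it is zero. This proves both eigenvalue equations.

The joint eigenvalues determine the orbit $W\bar\lambda$, which proves part 1.

For part 2, suppose $\mu\ne\lambda$ and $P_\lambda(\bar\mu)\ne0$. Choose $D$ with $a_\emptyset(\bar\lambda)\ne a_\emptyset(\bar\mu)$. Then (2) gives $P_\lambda(\overline{\mu-\epsilon_I})\ne0$ for some $I$ in the sum. By induction on $\|\mu\|$, the vector $\mu-\lambda$ is a sum of vectors $\epsilon_I$ with $I$ admissible. Each such $I$ satisfies $k_1(I)\ge\dots\ge k_\ell(I)$, which proves part 2.

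For part 3, expand $D$ into homogeneous parts, writing $T_i=\exp(-\partial_i)$ in the additive case. The coefficients have bounded degree, so the degree-zero part has finite order. By Lemmas 2 and 3, the parts of positive degree annihilate $\mathcal R$. Now take top components in the eigenvalue equation. ∎

The proof of Lemma 1 also allows $\rho_i=\rho_j$. So the case $r=0$, which [KS1] includes, follows by continuity.

## 4. Proof of Theorem B

The implication (a)⇒(b) is immediate.

**(c)⇒(a).** Translate each colour so that $\rho_i=(m-i)r$ for $i\le m$ and $\rho_i=0$ for $i>m$. With $x_{n+1}=0$, use the coordinates
$$\xi_i=x_i-x_{m+1}\quad(i\le m),\qquad \xi_i=x_i-x_{i+1}\quad(i>m).$$
This change is unimodular and commutes with $W$. The grid becomes the product of a periodic grid and $\mathbb N^{n-m}$, and $\|\cdot\|$ is additive over the factors.

By uniqueness, each $P_\lambda$ is a periodic interpolation polynomial times binomial coefficients in the $\xi_i$, $i>m$. Take the operators of Theorem A and the operators $\xi_i(1-T_{\xi_i})$ for $i>m$. Their eigenvalues generate $\mathcal R$, which gives (a).

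**(b)⇒(c).** More generally, suppose that $D=\sum a_\eta T^\eta$ satisfies $DP_\lambda=e(\lambda)P_\lambda$, where $e(\lambda)=\sum c_i\lambda_i$ and all $c_i>0$.

*Step 1: the shifts of $D$.* Evaluations at distinct $W$-orbits are linearly independent on $\mathcal R$. For generic $x$, the points $x-\eta$ lie in distinct orbits. So a difference operator is determined by its action on $\mathcal R$. In particular, $D$ is $W$-invariant.

We also need the following observation.

> The points $\rho+\nu$, where $\nu\in\mathbb Z^n$ and $\nu_i-\nu_j\ge-1$ for $i<j$, lie in distinct $W$-orbits.

Indeed, a permutation relating two such points can only mix indices of one colour whose $\rho$-coordinates differ by integers. On each such set of indices, both points are weakly decreasing by regularity. So they coincide.

The matrix $U(\lambda,\mu)=P_\mu(\bar\lambda)$ is unitriangular with respect to $\|\cdot\|$. Put $M=U\operatorname{diag}(e)U^{-1}$. Then
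$$(Df)(\bar\lambda)=\sum_\mu M(\lambda,\mu)f(\bar\mu),\tag{3}$$
$$M(\lambda,\mu)=(e(\mu)-e(\lambda))\,U(\lambda,\mu)\quad\text{if }\|\lambda\|=\|\mu\|+1.\tag{4}$$
By (R1) and (R2), if $\lambda\ne\mu$ and $U(\lambda,\mu)\ne0$, then the last nonzero coordinate of $\lambda-\mu$ is positive. This relation is transitive, so $M$ has the same property.

Take $\lambda$ with all gaps $\lambda_i-\lambda_{i+1}$ large and with $\bar\lambda$ off the poles of $D$. Then (3) gives $a_\eta(\bar\lambda)=M(\lambda,\lambda-\eta)$. Such points are Zariski dense. Hence *the last nonzero coordinate of every nonzero shift of $D$ is positive*.

*Step 2: one orbit of shifts.* Let $\ell$ be maximal such that $1,\dots,\ell$ have distinct colours. If $\ell=n$ we are done, so assume $\ell<n$. Put $\omega=\epsilon_{[\ell]}$. Let $L$ be the part of $D$ whose shifts have the same sum over each colour as $\omega$.

These shifts have no negative entry. Suppose one did, and use $W$ to sort it decreasingly within each colour. A colour containing a negative entry has at least two elements, since its sum is $0$ or $1$. Its last entry is therefore negative and has index greater than $\ell$. The other colours have nonzero entries only at indices at most $\ell$. This contradicts Step 1. So
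$$L=\sum_{I\in W[\ell]}a_IT_I.$$

If $s$ is the sum of the variables of one colour, then $[s,a_\eta T^\eta]=s(\eta)a_\eta T^\eta$. Hence $L$ is obtained from $D$ by a polynomial in these commutator maps. It follows that $L$ preserves $\mathcal R$. It also satisfies (3) with matrix $\chi(\lambda-\mu)M(\lambda,\mu)$, where $\chi$ is a polynomial in the colour sums and $\chi(\omega)=1$.

We claim that
$$Q=a_{[\ell]}\prod_{i\le\ell<j,\ j\sim i}(x_i-x_j)$$
is a polynomial. For a pair $(i,j)$ in this product, let $p$ be the sum of the squares of the variables of their colour. The operation $L\mapsto L\circ p-(T_jp)L$ preserves the property of mapping $\mathcal R$ to polynomials. It kills the terms with $j\in I$, and multiplies the term $I=[\ell]$ by $2(x_j-x_i)$. Perform it for all pairs and apply the result to $1$. This proves the claim.

Thus all $a_I$ are regular on the grid. The observation in Step 1 now gives
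$$a_I(\bar\lambda)=\begin{cases}M(\lambda,\lambda-\epsilon_I)&\text{if }\lambda-\epsilon_I\text{ is a partition},\\0&\text{otherwise.}\end{cases}\tag{5}$$

*Step 3: counting linear factors.* Put $x_{n+1}=\rho_{n+1}=0$, give $n+1$ its own colour, and put $\gamma_k=\rho_k-\rho_{k+1}$.

If $k\in I$ and $k+1\notin I$, then (5) shows that $a_I$ vanishes at all grid points with $\lambda_k=\lambda_{k+1}$. These points are Zariski dense in the hyperplane $x_k-x_{k+1}=\gamma_k$. By $W$-invariance,
$$x_i-x_j-\gamma_k\ \text{ divides }Q\quad\text{if } i\le\ell<j\le n+1,\ \ i\sim k,\ \ j\sim k+1.\tag{6}$$
Let $S$ be the union of the colours of $1,\dots,\ell$, and let $m=|S|$. Taking $j=k+1$, for $k\in S$ with $k\ge\ell$, gives $m-\ell+1$ distinct factors.

Now restrict to the line $x=\rho+z\omega$. For positive integers $z$, (R1) and (R2) give $U(z\omega,(z-1)\omega)=z$. Since $\|\omega\|=1$, equations (4) and (5) give $a_{[\ell]}=-e(\omega)z$ on the line. So $Q$ has degree exactly $m-\ell+1$ there.

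Every factor in (6) has degree one on this line. Hence (6) contains no factors other than the $m-\ell+1$ already listed. In other words,
$$k\in S,\ \ j>\ell,\ \ j\sim k+1\quad\Longrightarrow\quad j-1\sim k\ \text{ and }\ \gamma_{j-1}=\gamma_k.\tag{7}$$

*Step 4: periodicity.* We have $\ell+1\sim b$ for some $b\le\ell$. If $b>1$, then (7) gives $\ell\sim b-1$, which is false. So $\ell+1\sim1$.

Every $j\in S$ with $j>\ell$ therefore satisfies $j\sim k+1$ for some $k\le\ell$. By (7), $S=[m]$, its colouring has period $\ell$, and so does the sequence $\gamma_1,\dots,\gamma_{m-1}$. Thus $\rho_i-\rho_{i+\ell}$ is constant for $i\le m-\ell$. If $m<n$, then (7) with $k=m$ shows that $m+1$ is alone in its colour.

*Step 5: the remaining indices.* By uniqueness, the interpolation polynomial indexed by $\nu$ in the variables $x_{m+1},\dots,x_n$ equals $P_{(\nu_1^m,\nu)}$. Specialize $x_1,\dots,x_m$ generically in $D$ and drop their shifts. This gives a difference operator for the smaller problem, again with a linear eigenvalue having positive coefficients.

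If that problem had a repeated colour, Step 4 would show that the colour of its first index $m+1$ is repeated. It is not. This proves (c). ∎

## 5. Proof of Theorem C

### 5.1 Pattern counts and part 2

A *pattern count* is the number of tuples $(i_1,\dots,i_a;c_1,\dots,c_b)$ of rows and columns of $\lambda$ satisfying a fixed Boolean combination of conditions of the forms
$$i_u\le i_v,\qquad c_u\le c_v,\qquad (i_u,c_v)\in\lambda.$$

**Lemma 4.** A pattern count has nonnegative integer coefficients in the basis of Theorem C.

*Proof.* Group the tuples by the sets of rows and columns they use. Suppose these sets contain $a_i$ rows from the block of size $p_i$, and $b_i$ columns from the block of size $s_i$. There are $\prod_i\binom{p_i}{a_i}\binom{s_i}{b_i}$ such choices. The number of valid tuples using exactly the chosen sets depends only on $(\mathbf a,\mathbf b)$. ∎

Okounkov's formula [OO, (2.4)] states that
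$$P^\star_\mu(\lambda)=\sum_T\psi_T(\alpha)\prod_{(i,j)\in\mu}\Big(\lambda_{T(i,j)}-j+1+\frac{i-1}\alpha\Big).$$
Here $T$ fills $\mu$ with row indices of $\lambda$, weakly decreasing along rows and strictly decreasing down columns. The Jack weight $\psi_T(\alpha)$ is positive for $\alpha>0$, and depends only on the relative order of the entries.

The product over the first row counts sequences of distinct columns $c_1,\dots,c_{\mu_1}$ with $(T(1,j),c_j)\in\lambda$, because the lengths $\lambda_{T(1,j)}$ weakly increase.

Fix such a sequence. The columns $c_1,\dots,c_{j-1}$ all meet row $T(i,j)$. So for $i>1$, the number $\lambda_{T(i,j)}-j+1$ counts the other columns meeting that row.

Now expand in powers of $1/\alpha$ and group the tableaux by order type. This writes $P_\mu^\star$ as a nonnegative combination of pattern counts. Lemma 4 proves part 2.

### 5.2 Removing an arbitrary column

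The recursion of [KS2] removes the first column of a diagram. We derive one that removes an arbitrary column.

Fix $\alpha>0$ and work in $N>\lambda'_1$ variables. Let $\mathsf E_\eta$ and $\mathsf J_\lambda$ be the nonsymmetric and symmetric Jack polynomials, scaled to equal $1$ at $(1,\dots,1)$. This is possible because their coefficients are nonnegative [KS2].

Let $\sigma_i$ exchange $x_i$ and $x_{i+1}$. Let $\mathrm{Av}_m$ average over permutations of the first $m$ variables. Put
$$R_i(d)=\frac{d\sigma_i+1}{d+1},\qquad v_j=\alpha\lambda_j-j .$$
For a rearrangement $\eta$ of $\lambda$, let $\hat\eta$ be the list obtained by replacing each $\lambda_j$ by $v_j$, taking equal parts from left to right. We use the following facts from [KS2, §§2–4].

* **(J1)** $\mathrm{Av}_N\mathsf E_\eta=\mathsf J_\lambda$. If $\eta_i=\eta_{i+1}$, then $\sigma_i\mathsf E_\eta=\mathsf E_\eta$.
* **(J2)** $\mathsf E_{(\eta_2,\dots,\eta_N,\eta_1+1)}=x_N\mathsf E_\eta(x_N,x_1,\dots,x_{N-1})$.
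* **(J3)** If $\eta_i\ne\eta_{i+1}$, then $\mathsf E_{\sigma_i\eta}=R_i(\hat\eta_{i+1}-\hat\eta_i)\mathsf E_\eta$.

To a rearrangement of a list of distinct numbers we attach an operator. Swapping adjacent entries $(a,b)$ in positions $i,i+1$ applies $R_i(b-a)$, and swaps with $b-a=-1$ are not allowed. The operator depends only on the initial and final lists. This follows from $R_i(d)R_i(-d)=1$ and the Yang–Baxter equation, first for indeterminate entries and then by specialization.

We also use the standard fusion fact of Jucys and Cherednik: reversing an increasing string $(a,a+1,\dots,b)$ gives the average over its positions. Indeed, any of the factors $R_i(1)=(1+\sigma_i)/2$ can be made the last one applied, and the coefficients of the operator sum to $1$.

Let $h=0$ or $\lambda_h>\lambda_{h+1}$, and put
$$Q_h=\mathrm{Av}_{N-h}\,\mathsf E_{(\lambda_{h+1},\dots,\lambda_N,\lambda_1,\dots,\lambda_h)} .$$
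For $h>0$ and $u\le\lambda_h$, let $K_h(u)$ be the operator that moves $v_1,\dots,v_h$ to the front of the list
$$(\alpha u-h-1,\dots,\alpha u-N,\ v_1,\dots,v_h).$$
Put $K_0(u)=1$ and $V_h(u)=K_h(u)Q_h$. By (J1) and (J3),
$$V_{\lambda'_1}(0)=\mathsf E_\lambda,\qquad V_0(u)=\mathsf J_\lambda.$$

**Lemma 5.** We have
$$\mathsf E_\lambda=\mathsf J_\lambda+\sum_{c=1}^{\lambda_1}\big(V_{\lambda'_c}(c-1)-V_{\lambda'_c}(c)\big).$$

*Proof.* By telescoping, it suffices to prove $V_h(c)=V_{h'}(c)$ for $h=\lambda'_c$ and $h'=\lambda'_{c+1}$. We may assume $h'<h$. Consider the lists
$$\mathsf A=(v_1,\dots,v_{h'}),\quad \mathsf B=(v_{h'+1},\dots,v_h),\quad \mathsf C=(\alpha c-h-1,\dots,\alpha c-N).$$
Rows $h'+1,\dots,h$ have length $c$, so $\mathsf{BC}$ is a single string decreasing by ones. Factor $K_h(c)$ as
$$\mathsf{CAB}\to\mathsf{CBA}\to\mathsf{BCA}\to\mathsf{ABC}.$$

The first step only uses differences less than $-1$, and it commutes with $\mathrm{Av}_{N-h}$. By (J3) it sends $Q_h$ to $\mathrm{Av}_{N-h}\mathsf E_\zeta$, where
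$$\zeta=(\lambda_{h+1},\dots,\lambda_N,c^{h-h'},\lambda_1,\dots,\lambda_{h'}).$$

This function is symmetric in the positions of $\mathsf C$ and in those of $\mathsf B$. By fusion, we may therefore start the second step with both blocks in increasing order. It then reverses an increasing string, so it acts as $\mathrm{Av}_{N-h'}$. The result is $Q_{h'}$, by (J3) and because an average absorbs the $R_i$ in its range.

The third step is $K_{h'}(c)$. ∎

We next make $V_h(u)$ explicit, using the computation from [KS2, §4]. Put
$$w_i(u)=\alpha(\lambda_i-u)+h-i+1.$$
Then
$$V_h(u)=\prod_{i\le h}\big(N-h+w_i(u)\big)^{-1}\sum_b\ \prod_{i:\,b_i=i}w_i(u)\ Q_h[b].\tag{8}$$
Here $b:[h]\to[N]$ runs over injections with $b_i\ge i$. The expression $Q_h[b]$ has $x_{b_1},\dots,x_{b_h}$ as its last $h$ arguments and the other variables as its first arguments.

To check (8), move one entry left through a string of length $M$, acting on a function symmetric in the positions of that string. Suppose the entry exceeds the first element of the string by $d$. Number the $M+1$ variables involved from $0$ to $M$, and let $f_k$ be the function with variable $k$ in the distinguished argument. The result is
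$$\frac{d f_0+f_1+\dots+f_M}{d+M}.$$
Indeed, by induction the first $M-1$ swaps give $((d+1)f_1+f_2+\dots+f_M)/(d+M)$. The last swap sends $(d+1)f_1$ to $df_0+f_1$ and fixes the other terms. The result is symmetric in its last $M$ variables. Applying this to $v_1,\dots,v_h$ in turn gives (8).

For $h=\lambda'_c$, let $\lambda\setminus c$ denote $\lambda$ with column $c$ deleted. By (J2),
$$Q_h[b]=x_{b_1}\cdots x_{b_h}\cdot\big(\text{average of }\mathsf E_{\lambda\setminus c}(x_{b_1},\dots,x_{b_h},\dots)\big),\tag{9}$$
where the average is over all orders of the remaining variables.

### 5.3 Proof of part 1

Fix $n\ge\lambda_1'$ and variables $X_1,\dots,X_k$. A *marking* is a map $z:[n]\to\{0,\dots,k\}$ whose nonzero values are distinct. Write $X^z=\prod_{z_i\ne0}X_{z_i}$.

For large $N$, evaluate at a point whose coordinates are $NX_1,\dots,NX_k$ and $N-k$ ones. Arrange them so that, for $i\le n$, we have $x_i=NX_{z_i}$ if $z_i\ne0$, and $x_i=1$ otherwise. By (J1), the order of the other coordinates does not affect $\mathsf E_\lambda$. Let $G(\lambda,z)$ be the limit of this value of $\mathsf E_\lambda$ as $N\to\infty$.

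The limit exists by induction on the number of columns, starting from $G(\emptyset,z)=1$. In fact, for $h=\lambda'_c$, equations (8) and (9) give
$$\lim V_h(u)=\sum_\beta\ \prod_{i:\,\beta_i=z_i\ne0}w_i(u)\ X^\beta\,G(\lambda\setminus c,\beta).\tag{10}$$
The sum is over markings $\beta$ supported in $[h]$ such that no nonzero $\beta_i$ belongs to $\{z_1,\dots,z_{i-1}\}$.

To see this, group the injections $b$ by the labels $\beta_i$ at the positions $b_i$.

* A nonzero label determines $b_i$ and contributes $NX_{\beta_i}$. The condition $b_i\ge i$ becomes the stated restriction on $\beta$.
* A zero label has $N-O(1)$ choices, of total weight $N+O(1)$.
* These powers of $N$ cancel the denominator of (8) in the limit.
* In the average (9), the probability that a remaining nonzero label lands in positions $h+1,\dots,n$ tends to zero.

This proves (10).

At $N-k$ variables equal to $1/N$, the monomial function $m_\nu$ tends to $1/j!$ if $\nu=1^j$, and to $0$ otherwise. Also $[m_{1^{|\lambda|}}]J_\lambda=|\lambda|!$. By homogeneity,
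$$\lim\mathsf J_\lambda=Z(\lambda):=\sum_\mu\mathfrak K_\mu(\lambda)\,m_\mu(X_1,\dots,X_k).$$
Lemma 5 therefore gives
$$G(\lambda,z)=Z(\lambda)+\sum_c\sum_\beta\Big[\prod_{i\in I}w_i(c-1)-\prod_{i\in I}w_i(c)\Big]X^\beta G(\lambda\setminus c,\beta).\tag{11}$$
Here $h=\lambda'_c$, the marking $\beta$ is as in (10), and $I=\{i:\beta_i=z_i\ne0\}$.

The bracket in (11) counts weighted choices. Each $i\in I$ chooses either a box weakly to the right of $(i,c)$, with weight $\alpha$, or a box weakly below it, with weight $1$. At least one $i$ must choose $(i,c)$ itself with weight $\alpha$. In particular, the bracket vanishes if $I=\emptyset$.

Hence $G(\lambda,0)=Z(\lambda)$. Apply (10) with $c=1$, $u=0$ and $z=0$, and iterate on the term $\beta=0$. This gives
$$Z(\lambda)=1+\sum_c\sum_{\beta\ne0}X^\beta G(\lambda_{>c},\beta).\tag{12}$$
Here $\beta$ is any nonzero marking supported in $[\lambda'_c]$, and $\lambda_{>c}$ is $\lambda$ without its first $c$ columns.

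Now take $k\ge\mu_1'$ and expand $Z(\lambda)$ by repeated use of (11) and (12), keeping the original numbering of the columns. Each chosen column uses at least one nonzero label. So the coefficient of $\alpha^eX_1^{\mu_1}\cdots X_k^{\mu_k}$ counts histories of at most $|\mu|$ steps. A step records:

* which of the two sums was used;
* a column not yet deleted;
* the rows that receive nonzero labels in that column;
* for (11), the chosen boxes.

Fix the finitely many discrete data: the types of the steps, the labels used and repeated, and the directions of the box choices. A column is still present exactly when it differs from all earlier columns chosen in (11) and exceeds all earlier columns chosen in (12). Every other condition compares two rows, compares two columns, or requires a box to lie in $\lambda$.

The coefficient is therefore a finite sum of pattern counts, with patterns independent of $\lambda$. Lemma 4 completes the proof. ∎
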